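\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amscd,stmaryrd,mathrsfs}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand\ten{\otimes}
\newcommand\co{\colon\thinspace}
\newcommand\Q{\mathbb{Q}}
\newcommand\bL{\mathbb{L}}
\newcommand\sL{\mathscr{L}}
\newcommand\sD{\mathscr{D}}
\newcommand\cM{\mathcal{M}}
\newcommand\cK{\mathcal{K}}
\newcommand\QP{Q\mathcal{P}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fz{\mathfrak{z}}
\newcommand\fG{\mathfrak{G}}
\newcommand\fP{\mathfrak{P}}
\newcommand\cHom{\mathcal{H}\!\mathit{om}}
\newcommand\hTot{\widehat{\mathrm{Tot}}\,}
\newcommand\mmc{\underline{\mathrm{MC}}}
\newcommand\gr{\mathrm{gr}}
\newcommand\ad{\mathrm{ad}}
\newcommand\cone{\mathrm{cone}}
\newcommand\DR{\mathrm{DR}}
\newcommand\Pol{\mathrm{Pol}}
\newcommand\Lag{\mathrm{Lag}}
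\newcommand\nd{\mathrm{nondeg}}
\newcommand\brh{\llbracket\hbar\rrbracket}
\DeclareMathOperator{\holim}{holim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
For a morphism $X\to Y$ of derived Artin $N$-stacks, a theorem of Pridham identifies the non-degenerate self-dual quantisations of a suitable line bundle on $X$ with $0$-shifted Lagrangian structures together with even power series in relative de Rham cohomology. We give a proof which needs neither brace algebras nor formality of the $E_2$ operad, and which produces a canonical equivalence. After passing to jets, the relative de Rham complex lies in the centre of the Lie algebra governing quantisations. The derivative of the period map is then just $\hbar\partial_\hbar$ acting on this centre, which settles the classical and quantum obstruction problems together. A variant of the argument applies to the maps attached to even associators.
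\end{abstract}

\title{Quantisation of derived Lagrangians via jets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

To quantise a line bundle $\sL$ on a $0$-shifted Lagrangian $X\to Y$ is to deform $\mathscr{O}_Y$ to a curved $A_\infty$-algebra acting on $\sL\brh$ by differential operators. When $\sL^{\ten2}$ is a right $\sD$-module, one can ask that changing the sign of $\hbar$ turn this structure into its opposite. The main theorem of \cite{DQLag} (Theorem 4.20 there) says that such self-dual quantisations always exist, and that the non-degenerate ones form a space equivalent to
\[
\Lag(Y,X;0)\times\prod_{i>0}\mmc\bigl(\hbar^{2i}\cone(\DR(Y)\to\DR(X))\bigr).
\]
The equivalence sends a quantisation $\Delta$ to the de Rham class corresponding to $\hbar^2\partial_\hbar\Delta$.

Most of the work in \cite{DQLag} goes into mapping the de Rham complex to the deformation complex of $\Delta$. This involves filtered brace algebras, their bar--cobar resolutions, the Hochschild complex of a Hochschild complex, and a formality isomorphism $E_2\simeq P_2$ given by an even associator. Two separate obstruction calculations follow, one classical and one quantum. The classical one is adapted to all shifts in \cite{MS}, and the later approach to the case $X=\emptyset$ in \cite{DQpoisson} again rests on formality. Associators are avoided in \cite{DQvanish} when $Y$ is a point, and in \cite{DQexact} for exact structures. Whether they can be avoided for general unshifted symplectic structures is asked in \cite[Remark 3.8]{DQLag}.

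Theorem \ref{mainthm} below establishes the equivalence, under the same hypotheses, without any of that machinery. The idea is to extend scalars from the base ring to the de Rham algebra and complete along the diagonal. By the formal Poincar\'e lemma this leaves the deformation theory unchanged, but differential forms have now become scalars, so they are \emph{central}. Write $E=\hbar\partial_\hbar$. A form $\omega$ corresponds to $\Delta$ when
\[
E\Delta-\omega=\delta_\Delta h
\]
for some $h$, and the linearisation of this equation in $\Delta$ is $\nabla=E+[h,-]$. Centrality shows both that $\nabla$ is a chain map and that it acts on forms as $E$. For non-degenerate $\Delta$, forms account for all the cohomology, so $\nabla$ is invertible except on the coefficient of $\hbar^0$. Self-duality removes that coefficient.

The map obtained in this way involves no choices. The statement in \cite{DQLag} concerns instead a map attached to each even associator, and Proposition \ref{assocprop} shows that those maps are also equivalences. There we take the definition of the maps from \cite{DQLag} as given (see Remark \ref{assocrmk}), and we do not claim that they are homotopic to ours.

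Several of the ideas are borrowed. The definitions, the use of $\hbar^2\partial_\hbar\Delta$ and of a space of compatible pairs, and the final parity argument are Pridham's. For smooth spaces, jets with central curvature and the convention that $\hbar$ has weight $2$ come from Fedosov \cite{Fed}; see \cite{BK} for the algebraic version, \cite{NT,BGKP} for Lagrangians, and \cite{Dol} for polydifferential operators. Working over the de Rham algebra is also the basis of formal localisation in \cite{CPTVV}. Derivations in $\hbar$ go back to De Wilde and Lecomte \cite{DWL}, and Lemma \ref{keylemma} reflects Deligne's observation \cite{Del,GR} that the associated class is the $\hbar$-derivative of Fedosov's. Our Lie algebra $\fc$ resembles the one used for exact structures in \cite{DQexact}. The contribution here is to make the centrality argument work for derived stacks, with no appeal to a Darboux theorem.

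Section \ref{polsn} recalls the definitions and reduces to polydifferential operators. Section \ref{jetsn} constructs the central map, Section \ref{compatsn} contains the argument just sketched, and Section \ref{globalsn} deduces the theorem. Besides the descent formalism which defines the global spaces, we quote only standard facts on Harrison homology and Maurer--Cartan spaces, each stated where it is used.

\subsubsection*{Notation and terminology}

Fix a CDGA $R$ over $\Q$. A stacky CDGA is a commutative $R$-algebra in double complexes $V^i_j$, with cochain degree $i$ and chain degree $j$. A map of double complexes is a quasi-isomorphism if it is so in each cochain degree. The functor
\[
(\hTot V)^m=\bigoplus_{i<0}V^i_{i-m}\oplus\prod_{i\ge0}V^i_{i-m}
\]
is exact and lax symmetric monoidal, and preserves quasi-isomorphisms. Shifts, cones, and Hochschild and de Rham differentials are taken in the chain direction, with $[1]$ lowering the total cohomological degree by one. We write $\delta$ for total differentials and $\pm$ for Koszul signs. If a Maurer--Cartan element $\Delta$ acts on a complex $V$, then $V_\Delta$ is $V$ with the differential $\delta_\Delta=\delta+[\Delta,-]$. Numbered references to \cite{DQLag} follow the arXiv version.

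\section{Quantisations by polydifferential operators}\label{polsn}

Until \S\ref{descentsn} we work on a single \emph{chart}. This consists of a morphism $\phi\co A\to B$ of cofibrant stacky CDGAs in non-negative cochain degrees, and a $B$-module $M$ which is projective of rank one on forgetting differentials. Writing $V_A=\Omega^1_{A/R}$, we require $V_A\ten_AA^0$ to be acyclic in large cochain degrees, and likewise for $B$. Cofibrancy implies that $A$ and $B$ are retracts of polynomial algebras on forgetting differentials.

\subsection{Maurer--Cartan spaces}

For a pro-nilpotent differential graded Lie algebra (DGLA) $\fl$, the $n$-simplices of $\mmc(\fl)$ are the Maurer--Cartan elements of the completed tensor product of $\fl$ with the polynomial forms on the $n$-simplex. Surjections induce Kan fibrations, also for $L_\infty$-algebras \cite[Proposition 4.7]{Get}, and $\pi_i\mmc(\fl)=\mathrm{H}^{1-i}\fl$ for abelian $\fl$. Complexes are regarded as abelian DGLAs.

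\begin{lemma}\label{mclemma}
Let $f\co\fl\to\fl'$ map a closed abelian ideal $\fa$ to a closed abelian ideal $\fa'$, and let $x$ be a vertex of $\mmc(\fl/\fa)$. If $\fa_x\to\fa'_{f(x)}$ is a quasi-isomorphism, then $f$ induces a weak equivalence from the homotopy fibre of $\mmc(\fl)$ over $x$ to that of $\mmc(\fl')$ over $f(x)$.
\end{lemma}
\begin{proof}
Lift $x$ to $\fl$, and let $\kappa\in\fa^2$ be the curvature of the lift. The fibre is the space of solutions of $\delta_xv=-\kappa$. It is empty unless $[\kappa]=0$ in $\mathrm{H}^2\fa_x$, and is then a torsor under $\mmc(\fa_x)$. The same description holds for $\fl'$.
\end{proof}

In particular, a morphism of DGLAs of the form $\prod_{k\ge1}\hbar^k\fl_k$ which is a quasi-isomorphism on each coefficient induces a weak equivalence on $\mmc$.

\subsection{Relative quantised polyvectors}

Let $D=\bigcup_pD_p$ be the algebra of $R$-linear differential operators on $M$, filtered by order, and put $\bar A=A/R$. Let $C_A$ and $C_B$ be the normalised Hochschild complexes of $A$ with coefficients in $A$ and in $D$. Their elements are maps out of $\bigoplus_n\bar A[1]^{\ten n}$, which is a commutative algebra under the shuffle product; call its augmentation ideal $\beta$.

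\begin{definition}
Let $\fp=\cone(C_A\to C_B)$, with the Lie bracket
\[
[c,c']=c\{c'\}\mp c'\{c\},\qquad[e,c]=e\{c\},\qquad[e,e']=e\smile e'\mp e'\smile e
\]
for $c,c'\in C_A$ and $e,e'\in C_B$. Here $x\{c\}$ is the signed sum of all insertions of $c$ into $x$. Let $F_pC_A$ consist of the cochains vanishing on $\beta^{p+1}$, and $F_pC_B$ of those sending $\beta^i$ to $D_{p-i}$ for all $i$.
\end{definition}

We have $F_{-1}\fp=0$ and $[F_p,F_q]\subset F_{p+q-1}$. To see the latter, view an $n$-cochain as a $\Sigma_n$-invariant element of $\mathrm{Ass}(n)\ten\cHom(\bar A[1]^{\ten n},-)$. It vanishes on $\beta^{p+1}$ exactly when the first factor lies in the span $U_p$ of products of at most $p$ Lie words. Cup products concatenate words, and insertions substitute a word for a letter. The claim therefore follows from $[U_p,U_q]\subset U_{p+q-1}$ and $[D_p,D_q]\subset D_{p+q-1}$.

\begin{definition}\label{QPdef}
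Put
\[
G^j\fg=\prod_{k\ge1}\hbar^k\,\hTot F_{k+1-j}\fp,\qquad\fg=G^0\fg,\qquad\QP(A,M;0)=\mmc(\fg).
\]
Let $\DR(A)$ be the Hodge-completed total de Rham complex, and let $\DR(\phi)$ be the cone of $\DR(A)\to\DR(B)$, with Hodge filtration $\DR^{\ge n}(\phi)$. Isotropic structures are the points of $\mmc(\DR^{\ge2}(\phi))$.
\end{definition}

This is the space of quantisations of \cite[Definition 2.14]{DQLag}, in the explicit form given in Remark 2.15 there. Normalising the cochains makes no difference, since the proof of Lemma \ref{hkrlemma}(1) applies equally to unnormalised ones.

\subsection{The order filtration}

An $n$-cochain is a multilinear map $A^{\ten n}\to A$ or $A^{\ten n}\ten M\to M$. It has a commutator $[x,u]_i$ with a function $u$ in each input $i$, the input $M$ included. Let $O_m\fp$ consist of the cochains killed by any $m+1$ such commutators. These are the polydifferential operators of total order at most $m$, and orders add under composition. Write $\fp(p,m)=\gr^F_p\gr^O_m\fp$.

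With $\bL=\cone(B\ten_AV_A\to V_B)$, set
\[
\Pol^p_A=\cHom_A(S^p(V_A[1]),A),\qquad\Pol^p_B=\cHom_B(S^p\bL,B).
\]
The projection $\bL\to B\ten_AV_A[1]$ gives a map $\Pol_A\to\Pol_B$ of weight-graded commutative algebras. We write $\Pol^p$ for its cone in weight $p$.

\begin{lemma}\label{hkrlemma}
The following hold for $\fp$, and likewise for $C_A$ and $C_B$ separately.
\begin{enumerate}
\item The inclusion $\Pol^p\to\gr^F_p\fp$ of multiderivations is a quasi-isomorphism.
\item The complex $\fp(p,m)$ is zero for $m<p$, is $\Pol^p$ for $m=p$, and is contractible for $m>p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The shuffle algebra is freely generated by the cofree Lie coalgebra. Hence
\[
\gr^F_pC_A=\cHom_A(S^pH,A),\qquad\gr^F_pC_B=\cHom_B\bigl(S^p\cone(B\ten_AH[-1]\to V_B),B\bigr),
\]
where $H=A\ten\mathrm{coLie}(\bar A[1])$ is the Harrison complex. In characteristic $0$ this computes the cotangent complex (\cite{Qui}, \cite[\S4.5]{Lod}), meaning that $H\to V_A[1]$ is a quasi-isomorphism. On forgetting the cochain differential both modules are cofibrant, so the map is a homotopy equivalence. This gives (1).

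Now $A\ten\bar A$ is the ideal of the diagonal in $A\ten A$, and $O$ is dual to the filtration by its powers, whose quotients are the projective modules $S^nV_A$. Passing to $\gr^O$ thus replaces $H$ with the Harrison complex $\mathrm{coLie}_A(S^{>0}(V_A)[1])$ of a free non-unital algebra. Order corresponds to polynomial degree, with $V_B$ in degree $1$. This Harrison complex is $V_A[1]$ in degree $1$. In higher degrees it is contractible naturally in $V_A$, because the commutative operad is Koszul \cite[\S13.1]{LV}. Taking the degree $m$ part of $S^p$ gives (2).
\end{proof}

\begin{definition}
Let $\fg^o=\prod_{k\ge1}\hbar^k\,\hTot(F_{k+1}\fp\cap O_{2k}\fp)$, a sub-DGLA of $\fg$.
\end{definition}

Since $2k\ge k+1$, Lemma \ref{hkrlemma} shows that $\mmc(\fg^o/G^j)\to\mmc(\fg/G^j)$ is a weak equivalence for all $j\le\infty$.

\subsection{Non-degeneracy}

Filter $\hat A=\hTot A$ by cochain degree. Call a complete filtered $\hat A$-module \emph{perfect} if its associated graded is induced from a perfect $A^0$-complex in filtration degree $0$. Such modules are dualisable, and equivalences between them are detected on $\gr^0$.

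Put $v_A=\hTot(V_A\ten_AA^0)$. The boundedness condition on charts makes the filtration $\hTot\cHom_A(V_A^{\ten p},A^{\ge i}V_A^{\ten q})$ complete up to quasi-isomorphism, with graded pieces $\mathbf{R}\mathrm{Hom}_{A^0}(v_A^{\ten p},A^i\ten v_A^{\ten q})[-i]$. So if $v_A$ is perfect, then $\hat V_A=\hTot V_A$ is perfect, and $\hTot$ commutes with forming its tensor powers and their duals. Perfectness of $v_A$ and $v_B$ is part of the definition of non-degeneracy, for quantisations and for isotropic structures alike, so we assume it from now on.

Let $\cM$ be the $\infty$-category of arrows $N=(N_A\to N_B)$ from a perfect $\hat A$-module to a perfect $\hat B$-module, with the componentwise tensor product. Put
\[
\Gamma N=\cone(N_A\to N_B),\qquad N^\dagger=\bigl(N_A^\vee[-2]\to\cone(\hat B\ten N_A\to N_B)^\vee[-1]\bigr).
\]
Rotating triangles gives $N^{\dagger\dagger}\simeq N$ and $\mathbf{R}\mathrm{Hom}(N^\dagger,N')\simeq\Gamma(N\ten N')[1]$. A \emph{form} on $N$ is a point $q$ of $\mmc(\Gamma S^2N)$. It determines a contraction map $q^\flat\co N^\dagger\to N$, whose overall sign will not matter, and it is \emph{non-degenerate} if $q^\flat$ is an equivalence.

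For $\Lambda=(\hat V_A[-1]\to\hat V_B[-1])$ we have
\[
\Gamma S^n\Lambda=\gr^n\DR(\phi),\qquad\Gamma S^n\Lambda^\dagger=\hTot\Pol^n.
\]
Thus the leading term of an isotropic structure is a form on $\Lambda$, and that of a quantisation is a form on $\Lambda^\dagger$. Requiring these to be non-degenerate defines the unions of components $\Lag(A,B;0)$ and $\QP(A,M;0)^{\nd}$. The two components of $q^\flat$ are the maps appearing in \cite[Definitions 2.23 and 3.9]{DQLag}.

\begin{lemma}\label{invlemma}
The map $\pi\mapsto S^2(\pi^\flat)^{-1}\pi$ is a weak equivalence from non-degenerate forms on $\Lambda^\dagger$ to non-degenerate forms on $\Lambda$.
\end{lemma}
\begin{proof}
Let $u$ be the forgetful map from the space of non-degenerate pairs $(N,q)$ to the underlying $\infty$-groupoid of $\cM$. Duality is a self-equivalence of this $\infty$-groupoid, and $q^\flat$ is a homotopy from $u^\dagger$ to $u$. The fibre of $u$ over $\Lambda^\dagger$ is the fibre of $u^\dagger$ over $\Lambda$, so it is equivalent to the fibre of $u$ over $\Lambda$. This equivalence transports $\pi$ along $(\pi^\flat)^{-1}$.
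\end{proof}

\section{A central copy of the de Rham complex}\label{jetsn}

We now enlarge $\fg^o$ to a DGLA $\fG$ which receives a central map from the de Rham complex, and compute that map to leading order.

\subsection{Jets}

Let $\Omega_A$ be the uncompleted de Rham algebra, and put $J_A=\Omega_A\ten_RA$, an $A$-algebra through the second factor. The kernel $I$ of the multiplication map $J_A\to A$ is generated by the elements $da\ten1$ and $y_a=1\ten a-a\ten1$. As $A$ is a retract of a polynomial algebra,
\[
\gr_IJ_A=S_A(V_A[-1]\oplus V_A),\qquad dy_a=-da.
\]
The $A$-linear derivation $K$ with $K(da)=-y_a$ and $K(y_a)=0$ satisfies $[\delta,K]=l$ on $\gr^l_IJ_A$. Hence $\gr^l_IJ_A$ is a contractible $A$-module for $l>0$, which is the formal Poincar\'e lemma. The same applies to $B$.

\begin{definition}
Let $\fP=\cone(\Omega_A\ten_RC_A\to\Omega_B\ten_RC_B)$, with the bracket and the filtration $F$ extended from $\fp$ linearly over forms. Its two summands are $J_A\ten_AC_A[1]$ and $J_B\ten_BC_B$, so we abbreviate it to $J\ten\fp$. For $m\in\mathbb{Z}$, put
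\[
O_m\fP=\sum_{l\ge0}I^l\ten O_{m+l}\fp.
\]
\end{definition}

The $I$-adic filtration has projective quotients, so it splits to any finite order. Consequently $F_p\fP\cap O_m\fP=\sum_lI^l\ten(F_p\fp\cap O_{m+l}\fp)$, and membership of $O_m\fP$ can be tested among unnormalised cochains.

\begin{lemma}
We have $[O_m\fP,O_{m'}\fP]\subset O_{m+m'}\fP$.
\end{lemma}
\begin{proof}
The bracket is a sum of compositions $x\circ_ix'$, the cup product being composition in the input $M$. These are $J$-linear in $x$, and for $u\in I$ we have
\begin{equation}\label{leibniz}
x\circ_i(ux')=\pm u(x\circ_ix')+[x,u]_i\circ_ix'.
\end{equation}
So each factor from $I$ either moves to the front, or disappears and lowers the order of $x$ by one.
\end{proof}

\begin{definition}
For $j,r\ge0$, put
\[
G^jW^r\fG=\prod_{k\ge-1}\hbar^k\varprojlim_s\hTot\frac{F_{k+1-j}\fP\cap O_{2k-r}\fP}{F_{k+1-j}\fP\cap O_{-s}\fP},\qquad
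G^jW^r\fz=\prod_{k\ge j-1}\hbar^k\,\DR^{\ge r-2k}(\phi).
\]
Let $\fG$ and $\fz$ be the cases $j=r=0$. Define $W^r\fg^o$ by replacing $O_{2k}$ with $O_{2k-r}$, and write $\gr^{j,r}=\gr_G^j\gr_W^r$.
\end{definition}

The filtrations $G$ and $W$ are complete and additive under brackets. There are bifiltered DGLA morphisms
\[
\fg^o\longrightarrow\fG\longleftarrow\fz,\qquad x\mapsto1\ten x,\qquad\omega\mapsto\omega\ten1,
\]
which commute with the derivation $E=\hbar\partial_\hbar$. \emph{The image of $\fz$ is central}, because $1$ is central for the cup product and inserting $1$ into a normalised cochain gives $0$.

\subsection{Leading terms}

Fix $j,r\ge0$ and put $n=r+2-2j$; all terms of weight $n$ are understood to vanish if $n<0$. Then $\gr^{j,r}\fz=\hbar^{j-1}\Gamma S^n\Lambda$, and
\begin{equation}\label{grG}
\gr^{j,r}\fG=\prod_k\hbar^k\,\hTot\bigoplus_{l\ge0}\gr^l_IJ\ten\fp(k+1-j,\,2k-r+l).
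\end{equation}
Let $\Delta=\sum_{k\ge1}\hbar^k\Delta_k$ be a Maurer--Cartan element of $\gr^{0,0}\fg^o$. Thus $\Delta_k\in\hTot\fp(k+1,2k)$, and $\Delta_1$ is a form $\pi=(\pi_A,\pi_B)$ on $\Lambda^\dagger$. Twisting by $\Delta$ raises the power of $\hbar$, so quasi-isomorphisms can be checked coefficientwise before twisting.

\begin{lemma}\label{poincarelemma}
For $j\ne1$, the map $(\gr^{j,r}\fg^o)_\Delta\to(\gr^{j,r}\fG)_\Delta$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The source consists of the terms of \eqref{grG} with $l=0$ and $k\ge1$. Terms with $l>0$ are acyclic. By Lemma \ref{hkrlemma}, so are those with $l=0$, unless $n\ge0$ and $k=r+1-j=n+j-1$. For $j\ne1$ this forces $k\ge1$.
\end{proof}

\begin{lemma}\label{leadinglemma}
There is a zigzag of quasi-isomorphisms $(\gr^{j,r}\fG)_\Delta\simeq\Gamma S^n\Lambda^\dagger$, natural in simplices $\Delta$ of $\mmc(\gr^{0,0}\fg^o)$, under which the map from $\gr^{j,r}\fz$ becomes $S^n(\pi^\flat)$. For $j=r=0$ it takes $E\Delta$ to $\pi$.
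\end{lemma}
\begin{proof}
Let $\Omega\subset\gr_IJ$ be the subalgebra generated by the elements $da$, and put $J'=\Omega\oplus K\Omega$. This subcomplex is at most linear in the elements $y_a$, and is still contracted by $K$ in positive degrees. So replacing $\gr_IJ$ with $J'$ in \eqref{grG} gives a quasi-isomorphic subcomplex.

For $x\in\fp(p,m)$, formula \eqref{leibniz} gives
\[
[\Delta_k,y_ax]=\pm y_a[\Delta_k,x]+x',
\]
with $[\Delta_k,x]\in\fp(p+k,m+2k)$ and $x'\in\fp(p+k,m+2k-1)$. Hence $[\Delta,-]$ preserves our subcomplex and never decreases $m-p$. The terms with $m>p$ therefore form a subcomplex, which is acyclic by Lemma \ref{hkrlemma}. The quotient is the totalised cone of $J'_A\ten\Pol_A\to J'_B\ten\Pol_B$ in weight $l+p=n$.

In this quotient, the only surviving part of $[\Delta,-]$ is the term $x'$ for $k=1$. For $a\in A$ and $b\in B$, it is the symbol of one of
\[
\pi_A\{ax\}\mp a\pi_A\{x\},\qquad\pi_B\{ax\}\mp a\pi_B\{x\},\qquad[\pi_B,b]\smile x.
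\]
These symbols are $x$ multiplied by the contractions $\iota_a\pi_A$, $\iota_a\pi_B$ and $\iota_b\pi_B$ with $da\in V_A[1]$ and $db\in V_B$.

We now extend these rules multiplicatively. Let $\cK_A$ and $\cK_B$ be the commutative algebras $\gr_IJ_A\ten\Pol_A$ and $\gr_IJ_B\ten\Pol_B$, totalised in each weight. Keep their internal differentials, and twist the Koszul differentials and the map $\cK_A\to\cK_B$ by
\[
dy_a=-da+\iota_a\pi_A,\qquad dy_b=-db+\iota_b\pi_B,\qquad y_a\mapsto y_{\phi a}+\iota_a\pi_B.
\]
Since $\pi$ is closed, this defines an arrow $\cK$ of differential graded algebras. Its cone in weight $n$ contains the quotient above as a quasi-isomorphic subcomplex.

The inclusions of $\Omega$ and of $\Pol$ are algebra maps $S\Lambda\to\cK\leftarrow S\Lambda^\dagger$, and the second is an equivalence by the Poincar\'e lemma. The resulting algebra map $S\Lambda\to S\Lambda^\dagger$ is $\pi^\flat$ in weight $1$, with the elements $y$ supplying the homotopy. As $S\Lambda$ is free, the map is $S^n(\pi^\flat)$ in weight $n$. Finally, $E\Delta=\sum_kk\hbar^k\Delta_k$, and all of its terms except $\hbar\pi$ have $m>p$.
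\end{proof}

\section{Compatibility of quantisations and isotropic structures}\label{compatsn}

With the central map available, compatibility is itself the Maurer--Cartan equation of a DGLA, and we can compare that DGLA with both $\fg^o$ and $\fz$.

\subsection{Compatible structures}

\begin{definition}
For a symbol $\eta$ of degree $1$, let $\fc=\fg^o\oplus\fz\oplus\eta\fG$, with differential
\[
x+z+\eta h\mapsto\delta x+\delta z+\eta(Ex-z-\delta h).
\]
The non-zero brackets are those of $\fg^o$ and its action on $\eta\fG$.
\end{definition}

Because $E$ is a derivation and $\fz$ is central, $\fc$ is a DGLA. It is pro-nilpotent, since $\fg^o$ raises the power of $\hbar$, and it inherits the filtrations $G$ and $W$. Its Maurer--Cartan elements are the triples $(\Delta,\omega,h)$ with $\Delta$ a quantisation, $\omega$ closed, and
\begin{equation}\label{compat}
E\Delta-\omega=\delta_\Delta h.
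\end{equation}

\begin{lemma}\label{keylemma}
Let $x=(\Delta,\omega,h)$ be a Maurer--Cartan element of $\gr^{0,0}\fc$, with $\Delta$ non-degenerate. Then the projection $(\gr^{j,r}\fc)_x\to\gr^{j,r}\fz$ is a quasi-isomorphism whenever $j\ne1$.
\end{lemma}
\begin{proof}
Consider the operator $\nabla=E+\ad(h)$ on $(\gr^{j,r}\fG)_\Delta$. It is a chain map, since
\[
[\nabla,\delta_\Delta]=\ad(E\Delta-\delta_\Delta h)=\ad(\omega)=0.
\]
On the image of $\gr^{j,r}\fz$ we have $\ad(h)=0$, so there $\nabla=E=j-1$. By Lemma \ref{leadinglemma}, the map from $\gr^{j,r}\fz$ is a quasi-isomorphism, and hence so is $\nabla$. The kernel of the projection is the cocone of the restriction of $\nabla$ to $(\gr^{j,r}\fg^o)_\Delta$, so it is acyclic by Lemma \ref{poincarelemma}.
\end{proof}

\subsection{The equivalences}

For $1\le j\le\infty$, let $Q_j$, $Z_j$ and $L_j$ be the non-degenerate loci in $\mmc(\fg/G^j)$, $\mmc(\fc/G^j)$ and $\mmc(\fz/G^j)$, where a triple is called non-degenerate if $\Delta$ is. Multiplication by $\hbar$ identifies
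\[
L_j=\Lag(A,B;0)\times\prod_{0<i<j}\mmc(\hbar^i\DR(\phi)).
\]

\begin{proposition}\label{periodprop}
The projections $Z_j\to Q_j$ are weak equivalences. The resulting period maps $Q_j\simeq Z_j\to L_j$ induce weak equivalences
\[
Q_1\to L_1\qquad\text{and}\qquad Q_{j+1}\to Q_j\times^h_{L_j}L_{j+1}\quad(j\ge2).
\]
\end{proposition}
\begin{proof}
The kernel of $\fc/G^j\to\fg^o/G^j$ is abelian, and is the cocone of $\fz/G^j\to\fG/G^j$. By Lemma \ref{leadinglemma} and completeness, it becomes acyclic on twisting by any non-degenerate $\Delta$. The first claim follows from Lemma \ref{mclemma}.

By Lemmas \ref{hkrlemma} and \ref{leadinglemma}, $\mmc(\gr^{0,0}\fc)$ is equivalent to the space of forms $\pi$ on $\Lambda^\dagger$ and $\omega$ on $\Lambda$, together with a path from $S^2(\pi^\flat)\omega$ to $\pi$. Its non-degenerate locus is the graph of the map in Lemma \ref{invlemma}. It therefore projects by a weak equivalence to the non-degenerate locus in $\mmc(\gr^{0,0}\fz)$. In particular, $Z_j$ does map to $L_j$.

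To reach $\fc/G^1$ from $\gr^{0,0}\fc$, we extend successively by the abelian ideals $\gr^{0,r}\fc$ for $r\ge1$. To reach $\fc/G^{j+1}$ from $\fc/G^j$, we extend by the abelian ideal $\gr_G^j\fc$, which is complete with graded pieces $\gr^{j,r}\fc$. The twisted differential on each piece depends only on the image of the base point in $\gr^{0,0}\fc$. So Lemmas \ref{keylemma} and \ref{mclemma} apply to $\fc\to\fz$ at each of these steps, except for $j=1$.
\end{proof}

\section{Global quantisations}\label{globalsn}

It remains to remove the step $j=1$ by self-duality, and to pass from charts to stacks.

\subsection{Self-duality}\label{sdsn}

A right $\sD$-module structure on $M^{\ten2}$ gives an anti-involution $t$ of $D$ fixing $B$. The associated involution of $\fp$ is given, up to Koszul signs, by
\[
i(f)(a_1,\dots,a_m)=-(-1)^{m(m+1)/2}f(a_m,\dots,a_1)^t,
\]
with $t$ omitted on $C_A$. It induces the involution $x^*(\hbar)=i(x)(-\hbar)$ of $\fg$. The space $\QP(A,M;0)^{sd}$ of self-dual quantisations consists of the homotopy fixed points \cite[Definition 4.15]{DQLag}. As we are working over $\Q$, this is $\mmc$ of the invariant subalgebra $\fg^{sd}$.

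Let $Q_j^{sd}$ be the non-degenerate locus in $\mmc(\fg^{sd}/G^j)$. Let $L_j\to L_j^{sd}$ be the projection discarding odd powers of $\hbar$, so that
\[
L_\infty^{sd}=G\Lag(A,B;0)^{sd}=\Lag(A,B;0)\times\prod_{i>0}\mmc(\hbar^{2i}\DR(\phi)).
\]

\begin{proposition}\label{sdprop}
The composite $Q_j^{sd}\to Q_j\to L_j\to L_j^{sd}$ is a weak equivalence for $1\le j\le\infty$.
\end{proposition}
\begin{proof}
Since $[u,b]^t=-[u^t,b]$ for $b\in B$, the map $t$ acts on symbols of order $l$ as $(-1)^l$. Reversal acts on alternating $m$-cochains as $(-1)^{m(m-1)/2}$. So $i$ acts on $\Pol^p$ as $(-1)^{p-1}$, and $*$ acts as $(-1)^j$ on $\gr_G^j\fg\simeq\prod_p\hbar^{p+j-1}\hTot\Pol^p$. Thus, in each power of $\hbar$, the complex $\gr_G^j\fg^{sd}$ is acyclic for odd $j$, and is quasi-isomorphic to $\gr_G^j\fg$ for even $j$.

In particular $Q_1^{sd}\simeq Q_1\simeq L_1=L_1^{sd}$. Now consider the diagram
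\[
\begin{CD}
Q_{j+1}^{sd}@>>>Q_{j+1}@>>>L_{j+1}@>>>L_{j+1}^{sd}\\
@VVV@VVV@VVV@VVV\\
Q_j^{sd}@>>>Q_j@>>>L_j@>>>L_j^{sd}.
\end{CD}
\]
For odd $j$, the two outer vertical maps are weak equivalences. For even $j\ge2$, the three squares are homotopy Cartesian, by Lemma \ref{mclemma}, by Proposition \ref{periodprop} and by inspection, respectively. The result follows by induction and passage to the limit.
\end{proof}

No involution of $\fG$ or $\fc$ was needed. The argument is therefore unchanged if $*$ is only given on a filtered quasi-isomorphic model of $\fg$.

\subsection{Descent and line bundles}\label{descentsn}

The global spaces are defined from the local ones in two steps \cite[\S\S4.1--4.2]{DQLag}, following \cite[\S3.4]{poisson}. First, the local construction is evaluated on strings of charts $(A(i),B(i),M(i))_{0\le i\le m}$, in which the transition maps are surjective and homotopy formally \'etale and each $M(i)$ is pulled back from $M(0)$. It defines an $\infty$-functor provided that restriction to the vertex $0$ is a weak equivalence. Second, one lets the line bundle vary, hypersheafifies, and takes the homotopy limit over all charts of $(X\to Y,\sL)$. The second step preserves natural weak equivalences, so we need only carry our auxiliary DGLAs through the first.

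For a string, let $C_A$ and $C_B$ consist of families of cochains commuting with the transition maps. They are modules over $A(0)$ and $B(0)$, and we define $\fP$ and $\fz$ using $\Omega_{A(0)}$ and $\Omega_{B(0)}$. The diagram
\[
\fg\longleftarrow\fc\longrightarrow\fz
\]
is then strictly natural for reindexing of strings and for isomorphisms of line bundles.

Each of $C_A$ and $C_B$ is an iterated fibre product of the complexes for the vertices $i$, over the complexes of cochains from $i$ to $i+1$. Post-composition with a transition map is surjective on each $F_p$ and each $F_p\cap O_m$, since these are duals of projective modules. So Lemma \ref{hkrlemma} persists, with $\Pol^p$ the corresponding fibre product. Pre-composition with a homotopy formally \'etale map is a quasi-isomorphism on totalised polyvectors, as it induces an equivalence of cotangent complexes \cite[\S3.4]{poisson}. Restriction to the vertex $0$ is therefore a quasi-isomorphism on $\hTot\Pol^p$.

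By \eqref{grG} and the Poincar\'e lemma, restriction is then a coefficientwise quasi-isomorphism on the graded pieces of $\fg$, $\fg^o$ and $\fG$, and it is the identity on $\fz$. Lemma \ref{mclemma} shows that it is a weak equivalence on $Q_j$, $Z_j$ and $L_j$. These are thus $\infty$-functors, and the maps between them are natural. Proposition \ref{sdprop} now gives:

\begin{theorem}\label{mainthm}
Let $X\to Y$ be a morphism of strongly quasi-compact derived Artin $N$-stacks over $R$. Let $\sL$ be a line bundle on $X$ with a right $\sD$-module structure on $\sL^{\ten2}$, for instance a square root of $K_X$. Then the period map induces a canonical weak equivalence
\[
\QP(Y,\sL;0)^{\nd,sd}\longrightarrow G\Lag(Y,X;0)^{sd}.
\]
In particular, every $0$-shifted Lagrangian structure on $X\to Y$ has a canonical self-dual quantisation of $(Y,\sL)$, namely the one whose higher periods are zero.
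\end{theorem}

\subsection{The maps attached to associators}

We finish with the particular maps named in \cite[Theorem 4.20]{DQLag}. Their definition is part of that statement, and we take it as given, but we use none of the equivalences proved about them there. According to \cite[Definition 3.7]{DQLag}, an associator $w$ supplies the following data, naturally in the chart.
\begin{enumerate}
\item[(a)] A diagram $P=(P_A\to P_B\leftarrow P_+)$ of $P_2$-algebras with multiplicative filtrations $F$, such that $[F_p,F_q]\subset F_{p+q-1}$ and $\gr^F_{-1}$ is acyclic. Its homotopy limit, formed with $P_B[t,dt]$, is a model for $\fp[-1]$ with its bracket and filtration. On associated gradeds, $P_A\to\cone(P_+\to P_B)$ is the algebra map $\Pol_A\to\Pol_B$, and brackets with functions are contractions.
\item[(b)] A filtered morphism $\varphi$ of diagrams of commutative algebras
\[
(\DR(A)\to\DR(B)\leftarrow0)\longrightarrow T=\prod_{p\ge0}\hbar^p\,\hTot F_pP,
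\]
sending functions to the corresponding $0$-vectors. Here $T$ is filtered by $\tilde F^n=\prod_{p\ge n}$.
\end{enumerate}
The compatibility map $\mu_w(-,\Delta)$ is the $\hbar$-linear algebra map to $T_\Delta$ given by
\[
a\mapsto\varphi(a),\qquad da\mapsto\varphi(da)+[\Delta,\varphi(a)],
\]
and the associated period map is $\Delta\mapsto\mu_w(-,\Delta)^{-1}(\hbar E\Delta)$. For even $w$, the map it induces on self-dual structures can be computed by forgetting self-duality, applying the period map, and discarding odd powers of $\hbar$.

\begin{proposition}\label{assocprop}
For any data as in \textup{(a)} and \textup{(b)}, Theorem \ref{mainthm} also holds for the period map defined by $\mu_w$.
\end{proposition}
\begin{proof}
Repeat \S\ref{compatsn} with $\hbar^{-1}\tilde F^2\holim T[1]$ in place of both $\fg^o$ and $\fG$, taking $W^r=\hbar^{-1}\tilde F^{r+2}$ there and $W^r\fz=\prod_{k\ge-1}\hbar^k\DR^{\ge r+1-k}(\phi)$. Replace \eqref{compat} with $E\Delta-\mu_w(\omega,\Delta)=\delta_\Delta h$. This is the Maurer--Cartan equation of a pro-nilpotent $L_\infty$-algebra, for which Lemma \ref{mclemma} holds with the same proof. Since $\mu_w$ is multiplicative, its associated graded is $S^n(\pi^\flat)$, which replaces Lemma \ref{leadinglemma}. So only Lemma \ref{keylemma} needs a new argument.

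That lemma is needed only at points of $\mmc(\gr^{0,0}\fc)$ lying over leading terms of Lagrangian structures, and its conclusion depends only on the component. By Proposition \ref{periodprop}, the corresponding forms $\pi$ lift to $Q_1$. We may thus assume that $(\Delta,\omega,h)$ solves the equation modulo $G^1$.

The linearisation of the equation is the chain map $\nabla=E+\ad(h)-\nu$, where $\nu$ is the derivative of $\mu_w(\omega,-)$ at $\Delta$. Now $\nu(v)$ is a sum of terms $x[v,\varphi(a)]$, so $\nabla$ is a derivation of the algebras $T_A/\hbar$ and $T_B[t,dt]/\hbar$. Hence $\theta=\nabla\circ\mu_w(-,\Delta)$ is a closed filtered derivation from each de Rham algebra to the corresponding one of these.

Modulo $\tilde F^1$ we have $\theta(a)=-\nu(\varphi a)$. This is a contraction of the biderivation $[\varphi(-),\varphi(-)]$, which takes values in the acyclic complex $\gr^F_{-1}P$, so it is null-homotopic as a derivation. Lift a null-homotopy to a filtered derivation, using free generators $a,da$ of the de Rham algebra, and subtract its boundary from $\theta$. We then have $\theta(a)\in\tilde F^1$ for all functions $a$. The derivation $a\mapsto0$, $da\mapsto\theta(a)$ is now filtered, and its boundary is $\theta$ by Cartan's formula.

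Since $\mu_w$ is a filtered quasi-isomorphism, it follows that modulo $\hbar$, the operator $\nabla$ kills the cohomology of each graded piece of $T_A$ and of $\ker(\holim T\to T_A)$. It is therefore nilpotent on the cohomology of each graded piece of $\holim T/\hbar$. Multiplying by $\hbar^{j-1}$ replaces $\nabla$ with $\nabla+j-1$, which is a quasi-isomorphism for $j\ne1$. This is the conclusion of Lemma \ref{keylemma}, and the rest of the proof is unchanged.
\end{proof}

\begin{remark}\label{assocrmk}
We have not reconstructed the data (a) and (b), and two steps of their construction in \cite{DQLag} appear to need adjusting. Lemma 1.22 there gives the second brace weight $-2$, whereas the multiplication cochain $m\in F_1$ has $m\{1,1\}=\pm1\notin F_{-1}$. Also, the map in Definition 3.7 from $B$ to the weight $0$ Hochschild cochains of the ring of differential operators is not a chain map, because $\ad(b)$ again has weight $0$. Presumably one should put $\varphi(db)=\pm\ad(b)$ and enlarge $\tilde F^1$ to contain it. Our calculation with $\nabla$ allows for this: it uses only that $\mu_w$ and $\nabla$ are filtered and that $(E+\ad(h))\varphi(a)\in\tilde F^1$. Theorem \ref{mainthm} is independent of both points.
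\end{remark}

\end{document}
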